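\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\tb}{\overline{\theta}}

\begin{document}

\title[Equivariant Lagrangian Singularities via the Maximum Principle]{Equivariant Lagrangian Singularities via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A. Wood's classification of the finite-time singularities of almost-calibrated, $O(n)$-equivariant Lagrangian mean curvature flow in $\C^n$. The $n$th power of the profile curve is a Lipschitz graph, and the maximum principle together with an area formula shows that its slope has a limit at the singular point. This one fact determines the Type I, Type II and intermediate blowups. The proof uses neither a monotonicity formula nor geometric measure theory.
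\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The conjectures of R. Thomas and S-T. Yau \cite{TY} and of D. Joyce \cite{Joyce} propose to find special Lagrangians by mean curvature flow, and require an understanding of the singularities that form on the way. For almost-calibrated flows, M-T. Wang \cite{Wang} showed that these are never of Type I, and A. Neves \cite{Neves} showed that their Type I blowups are unions of special Lagrangian cones. These results leave open which cones occur, with what multiplicity, and whether they depend on the rescaling sequence. For $O(n)$-equivariant flows in $\C^n$, $n\geq 2$, all three questions were answered by A. Wood \cite{Wood}. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Wood]\label{thm-main}
Let $L_t\subset\C^n$ be a connected, $O(n)$-equivariant, almost-calibrated mean curvature flow with planar asymptotics, and let $[0,T)$ be its maximal interval of existence.
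\begin{itemize}
\item[(a)] If $T<\infty$, then the origin is the only singular point.
\item[(b)] If $T<\infty$, then all sequences of Type I rescalings converge, with multiplicity one, to the same pair of planes $P_1\cup P_2$. The planes are transverse, their Lagrangian angles agree, and their profile lines meet at an angle of $\frac{\pi}{n}$.
\item[(c)] If $L_0$ avoids the origin and the asymptotes of a component of its profile curve span an angle $\beta>\frac{\pi}{n}$, then $T<\infty$.
\end{itemize}
\end{theorem}

A profile curve through the origin has only one asymptotic line, and in that case $T=\infty$ (Theorem \ref{thm-disc}).

The proof in \cite{Wood} starts from Neves' structure theorems. It combines them with a density argument to exclude higher multiplicity, a case analysis of the possible unions of planes, Wang's theorem, G. Huisken's monotonicity formula \cite{Huisken} and B. White's regularity theorem \cite{White}. The result was extended to other group actions by J. Madnick and Wood \cite{MW}, and recently to general Calabi--Yau manifolds by B. Lambert and Wood \cite{LW}. These papers add a direct curvature estimate away from the singular orbits, attributed in \cite{MW} to Lambert, but their blowup analysis still rests on Neves' theorems or versions of them. For circle-invariant surfaces, J. Lotay and G. Oliveira \cite{LO} obtain the corresponding description using the uniqueness theorem of Lotay, F. Schulze and G. Sz\'ekelyhidi \cite{LSS}.

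We use none of these results. If $\gamma$ is the profile curve, the almost-calibrated condition says that $\gamma^n$ is a Lipschitz graph, whose angle of inclination is the Lagrangian angle $\theta$. The main step, Theorem \ref{thm-angle}, is to show that $\theta$ has a limit at the singular point. The maximum principle forces any Type I blowup of the graph to contain, at early times, a half-line inclined at $\limsup\theta$ and a half-line inclined at $\liminf\theta$. If these differ, the blowup is a stationary corner. This is impossible, because an arc of $\gamma$ sweeps out area at a rate equal to the difference of the values of $\theta$ at its ends.

It follows that every blowup of the graph is a straight line of one fixed slope. The number of planes, their multiplicity and their uniqueness can be read off at once, as can the other two theorems of \cite{Wood}.

\begin{theorem}[Wood]\label{thm-typeii}
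In the setting of Theorem \ref{thm-main}(b), every Type II blowup is a translate of the equivariant Lawlor neck which is asymptotic to $P_1\cup P_2$, lies in the sector \eqref{eq-lawlor} determined by the flow, and has $\max|A|=1$. Its Lagrangian angle is that of the planes.
\end{theorem}

\begin{theorem}[Wood]\label{thm-inter}
In the setting of Theorem \ref{thm-main}(b), suppose that $t_j\to T$, $\lambda_j^2(T-t_j)\to\infty$ and $\lambda_j/\sup_{L_{t_j}}|A|\to0$. Then the flows $\lambda_jL_{t_j+\lambda_j^{-2}\tau}$ converge to $P_1\cup P_2$, smoothly on compact subsets of $(\C^n\setminus\{0\})\times\R$.
\end{theorem}

Several ingredients come from earlier work. R. Harvey and H.B. Lawson \cite{HL} described the equivariant special Lagrangians by the equation $\operatorname{Im}\gamma^n=\text{const}$. For $n=2$, the passage from $\gamma$ to $\gamma^2$ is the Gibbons--Hawking reduction used in \cite{LO}. Neves \cite{Neves} used the rate of change of area to force a singularity, and our proof of (c) is a variant of his argument and of the `pacman' argument of \cite{LO}. We apply it to the flow itself, so that no barrier flow is needed. Lemma \ref{lem-time} follows S.N. Kruzhkov's method \cite{Kruzhkov} of deducing continuity in time from continuity in space. The new part is the proof of Theorem \ref{thm-angle}. In \cite{Wood}, convergence of the angle is a consequence of the classification of Type I blowups, whereas here it is proved first.

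Section \ref{sec-prelim} fixes definitions and lists the standard facts that we quote. In Section \ref{sec-graphs} we write equivariant submanifolds as graphs, and in Section \ref{sec-flow} we prove the three theorems.

\section{Preliminaries}\label{sec-prelim}

\subsection{Mean Curvature Flow and Blowups}

We consider smooth families of proper immersions $F_t:L^n\to\C^n$, $t\in[0,T)$, with $\p_tF=\vec H$, whose second fundamental form $A$ is bounded on compact time intervals. We write $L_t$ for the image and $z$ for the position vector. Two standard facts will be used (see \cite{EH,CY,Smoczyk}). First, if $|A|\leq2$ on a time interval of length one, then $|\nabla A|\leq C(n)$ at its final time. Second, if $T$ is maximal and finite, then $|A|$ is unbounded as $t\to T$. In that case $z_0$ is a \textbf{singular point} if $|A|$ is unbounded in every neighbourhood of $(z_0,T)$.

Given $\lambda_j\to\infty$ and $t_j\to T$ with $t_j\leq T$, we consider the rescaled flows
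\begin{equation}\label{eq-rescale}
L^j_\tau:=\lambda_jL_{t_j+\lambda_j^{-2}\tau}.
\end{equation}
If $t_j=T$, these are \textbf{Type I rescalings} at the origin, and a limit in the sense of Radon measures is a \textbf{Type I blowup}. Suppose instead that $\lambda_j=\max_{L_{t_j}}|A|$, attained at $z_j$, and that $\lambda_j^2(T-t_j)\to\infty$. Then a smooth limit of $L^j_\tau-\lambda_jz_j$ is a \textbf{Type II blowup}. This includes the choice of $(z_j,t_j)$ made in \cite{Wood}.

\subsection{Lagrangian Mean Curvature Flow}

The \textbf{Lagrangian angle} of an oriented Lagrangian is defined by $\Omega|_L=e^{i\theta}\operatorname{vol}_L$, where $\Omega=dz^1\wedge\dots\wedge dz^n$. The Lagrangian is \textbf{almost-calibrated} if $\theta$ is a real-valued function of oscillation less than $\pi$. After multiplying $L$ by a unit complex number, this means that
\begin{equation}\label{eq-ac}
|\theta|\leq\theta_0<\tfrac{\pi}{2}.
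\end{equation}
Such an $L$ is not closed, since the exact form $\operatorname{Re}\Omega$ is positive on it. Along the flow we have (see \cite{Smoczyk,TY})
\begin{equation}\label{eq-heat}
\vec H=J\nabla\theta,\qquad(\p_t-\Delta)\theta=0,\qquad(\p_t-\Delta)(|z|^2+2nt)=0.
\end{equation}
Applying the maximum principle to $\pm\theta-\delta(|z|^2+2nt)$ and letting $\delta\to0$ shows that \eqref{eq-ac} is preserved. We put $\Lambda:=\max\{1,\tan\theta_0\}$. From now on, constants $c,C$ depend only on $n$ and $\Lambda$.

\subsection{Parabolic Equations in One Variable}

We need two classical results about smooth solutions of
\begin{equation}\label{eq-quasi}
u_t=g(x,u,u_x)\,u_{xx}.
\end{equation}
Both come from the linear equation $p_t=(gp_x)_x$ satisfied by $p=u_x$. The first is the De Giorgi--Nash estimate followed by the Schauder estimates \cite[Chapters III, IV, VI]{LSU}, and the second is due to L. Nirenberg \cite{Nirenberg}.

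\begin{theorem}[Interior Estimates]\label{thm-interior}
Let $u$ solve \eqref{eq-quasi} on $[x_0-\ell,x_0+\ell]\times[t_0-\ell^2,t_0]$, where $\ell\leq1$. Suppose that $(x,u,u_x)$ stays in a compact set $K$ near which $g$ is smooth and positive. Then $|\p_x^ku(x_0,t_0)|\leq C(k,g,K)\,\ell^{1-k}$ for all $k\geq1$.
\end{theorem}

\begin{theorem}[Strong Maximum Principle]\label{thm-smp}
Let $u$ solve \eqref{eq-quasi}, with $g$ smooth and positive along $u$, on a relatively open set $U\subset\R\times(-\infty,0]$. If $u_x$ attains its maximum or minimum at a point of $U$, then it is constant along every path in $U$ from that point which consists of horizontal segments and segments directed backwards in time.
\end{theorem}

\section{$O(n)$-Equivariant Submanifolds as Graphs}\label{sec-graphs}

A connected, non-compact \textbf{$O(n)$-equivariant submanifold} has the form
\[L=\{\gamma(s)\alpha:\alpha\in S^{n-1}\subset\R^n\}\]
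for a regular curve $\gamma$ in $\C$ parametrised by the orbit space. It is Lagrangian, and its \textbf{profile curve} is $\gamma\cup-\gamma$. Either $s\in\R$ and $\gamma$ avoids the origin, or $s\in[0,\infty)$ and $\gamma$ vanishes only at $s=0$. We call these the \textbf{neck case} and the \textbf{disc case}. The tangent space at $\gamma\alpha\neq0$ is
\begin{equation}\label{eq-tangent}
\R\gamma'\alpha\oplus\gamma\,\alpha^\perp,
\end{equation}
where $\alpha^\perp\subset\R^n$. We orient $L$ so that $\theta=\arg(\gamma^{n-1}\gamma')$.

A flow has \textbf{planar asymptotics} if the ends of its profile curve are graphs over fixed lines through the origin, of functions which decay to zero with their derivatives. Beyond properness and bounded curvature, we only use this in Theorem \ref{thm-main}(c), where we need $\arg\gamma$ to have a limit along each end of $L_0$.

\begin{lemma}\label{lem-graph}
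Let $L$ be as above, properly immersed and satisfying \eqref{eq-ac}. Then $w:=\gamma^n$ is a graph $w=x+iu(x)$, $x\in I$, with
\[u_x=\tan\theta,\qquad|u_x|\leq\Lambda.\]
In the neck case $I=\R$ and $u(0)\neq0$. In the disc case $I=[0,\infty)$ and $u(0)=0$.
\end{lemma}

\begin{proof}
Where $\gamma\neq0$, the derivative $w'=n\gamma^{n-1}\gamma'$ is non-zero and has argument $\theta$. Hence $x=\operatorname{Re}w$ is strictly increasing, and $w$ is a graph of slope $\tan\theta$. Along each end $|w|\to\infty$ by properness, so $|x|\to\infty$ because the slope is bounded.
\end{proof}

In the neck case we arrange that $u(0)>0$, by complex conjugation if necessary. In both cases the graph then misses the ray $\{iy:y<0\}$. Define $w^{1/n}$ using $\arg w\in(-\frac\pi2,\frac{3\pi}2)$, and let $0^{1/n}=0$. After multiplying $L$ by an $n$th root of unity we have $\gamma=w^{1/n}$. Along a flow, these normalisations persist by continuity. Thus $L$ and its volume element are given by
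\begin{equation}\label{eq-param}
z=(x+iu(x))^{1/n}\alpha,\qquad d\mathcal H^n=\tfrac1n\sqrt{1+u_x^2}\,dx\,d\alpha.
\end{equation}
In particular, $C^1_{loc}$ convergence of graphs gives convergence of the submanifolds as Radon measures, and smooth convergence where $w\neq0$ gives smooth convergence away from the origin.

\subsection{$O(n)$-Equivariant Special Lagrangians}\label{sec-sl}

The angle $\theta$ is constant precisely when the graph is straight. Fix $\tb\in(-\frac\pi2,\frac\pi2)$. For $\rho\geq0$, let $N_\rho$ be given by \eqref{eq-param} with
\begin{equation}\label{eq-line}
u(x)=x\tan\tb+\rho^n/\cos\tb,\qquad x\in\R,
\end{equation}
which is a line at distance $\rho^n$ from the origin. For $\rho>0$, $N_\rho=\rho N_1$ is the \textbf{Lawlor neck} generated by the curve $re^{i\phi}$ with
\begin{equation}\label{eq-lawlor}
r^n\sin(n\phi-\tb)=\rho^n,\qquad\tb<n\phi<\tb+\pi.
\end{equation}
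It is asymptotic to
\[N_0=P_1\cup P_2,\qquad P_1=e^{i\tb/n}\R^n,\quad P_2=e^{i(\tb+\pi)/n}\R^n.\]
Each plane is covered once by \eqref{eq-param}, and has Lagrangian angle $\tb$ in the induced orientation. The profile lines meet at an angle of $\frac\pi n$, and the planes are transverse since $e^{i\pi/n}\notin\R$.

\section{$O(n)$-Equivariant Mean Curvature Flow}\label{sec-flow}

Let $L_t$ be as in Theorem \ref{thm-main}, normalised as above, with graphs $w(x,t)=x+iu(x,t)$. We regard $\theta$ both as a function on the flow and as the function $\arctan u_x$ of $(x,t)$. Note that $|z|^n=|w|\geq|x|$.

\subsection{The Evolution Equation and the Area Formula}

Put
\[a(x,y):=n^2(x^2+y^2)^{1-\frac1n}.\]
The function $1/a$ is locally integrable on $\R^2$, and $dx\,dy/a$ is the Euclidean area element of the $\gamma$-plane.

\begin{lemma}
Where $w\neq0$,
\begin{equation}\label{eq-flow}
u_t=a(x,u)\,\theta_x=\frac{a(x,u)}{1+u_x^2}\,u_{xx}.
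\end{equation}
Consequently, if $[x_1,x_2]$ lies in the interior of $I$ and $t_1,t_2\in[0,T)$, then
\begin{equation}\label{eq-area}
\int_{x_1}^{x_2}\int_{u(x,t_1)}^{u(x,t_2)}\frac{dy\,dx}{a(x,y)}=\int_{t_1}^{t_2}\big(\theta(x_2,t)-\theta(x_1,t)\big)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ and $\sigma$ denote arc-length along $\gamma$ and $w$. Since $\vec H=J\nabla\theta$, the velocity of $\gamma$ in the normal direction $i\gamma_s$ is $\theta_s$. The $n$th power map is conformal and stretches lengths by $n|\gamma|^{n-1}=\sqrt a$, so the normal velocity of $w$ is $\sqrt a\,\theta_s=a\theta_\sigma$. Multiplying by $\sqrt{1+u_x^2}$ gives \eqref{eq-flow}. For \eqref{eq-area}, integrate $u_t/a(x,u)=\theta_x$ in $x$ and $t$.
\end{proof}

\subsection{Estimates Away from the Origin}

The area formula first tells us how fast the graph can move.

\begin{lemma}\label{lem-time}
Let $x\in I$ and $t_1,t_2\in[0,T)$, and put $r=|w(x,t_1)|^{1/n}$ and $h=|t_2-t_1|^{1/2}$. Then
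\[|u(x,t_2)-u(x,t_1)|\leq C(r^{n-1}h+h^n).\]
\end{lemma}

\begin{proof}
Call the left-hand side $D$, and assume $D>0$. Over $[x,x+\frac{D}{4\Lambda}]$ the two graphs stay at vertical distance at least $\frac D2$, and the region between them lies in $\{|w|\leq r^n+2D\}$. So \eqref{eq-area} gives
\[\frac{D^2}{8\Lambda}\leq\pi h^2\cdot n^2(r^n+2D)^{2-\frac2n}.\]
This implies $D\leq Cr^{n-1}h$ if $D\leq r^n$, and $D\leq Ch^n$ otherwise.
\end{proof}

\begin{lemma}\label{lem-curv}
Suppose that $|w(x_0,t_0)|=1$ and $t_0>0$, and let $\ell=\min\{1,\sqrt{t_0}\}$. Then $|\p_x^ku(x_0,t_0)|\leq C_k\ell^{1-k}$ for $k\geq1$. Moreover, at every point of the flow,
\begin{equation}\label{eq-curv}
|A|\leq C\big(|z|^{-1}+t^{-1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
By the Lipschitz bound and Lemma \ref{lem-time}, there is $c>0$ such that $\frac12\leq|w|\leq2$ whenever $|x-x_0|\leq c\ell$ and $t_0-c^2\ell^2\leq t\leq t_0$. (In the disc case $x_0\geq(1+\Lambda^2)^{-1/2}$, so this rectangle lies in $\{x>0\}$.) Theorem \ref{thm-interior} applied to \eqref{eq-flow} gives the derivative bounds. By \eqref{eq-param} they imply \eqref{eq-curv} where $|z|=1$, and the general case follows by parabolic scaling.
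\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
By \eqref{eq-curv}, the curvature stays bounded as $t\to T$ outside any neighbourhood of the origin.
\end{proof}

Except in Section \ref{sec-fts}, we assume from now on that $T<\infty$. Lemma \ref{lem-time} with $t_1=0$ bounds $u$ on bounded subsets of $I\times[0,T)$. The same lemma then shows that $u$ extends continuously to $I\times[0,T]$, and by Lemma \ref{lem-curv} the extension is smooth where $w\neq0$. The distance of the flow from the origin,
\[d(t):=\min_{x\in I}|w(x,t)|^{1/n},\]
is therefore continuous on $[0,T]$. Since $|A|$ is unbounded, \eqref{eq-curv} forces $d(T)=0$, that is, $u(0,T)=0$.

The rescalings \eqref{eq-rescale} correspond to the functions
\[u^j(x,\tau)=\lambda_j^n\,u(\lambda_j^{-n}x,\,t_j+\lambda_j^{-2}\tau).\]
We take their limits on the time interval $\mathcal T=\R$ if $\lambda_j^2(T-t_j)\to\infty$, and on $\mathcal T=(-\infty,0]$ otherwise.

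\begin{corollary}\label{cor-compact}
If $\lambda_jd(t_j)$ is bounded, then a subsequence of $u^j$ converges locally uniformly on $I\times\mathcal T$ to a function $v$. On the set $\{x+iv\neq0\}$ the convergence is locally smooth, and $v$ solves \eqref{eq-flow}.
\end{corollary}

\begin{proof}
The graphs of $u^j(\cdot,0)$ meet a fixed ball. The Lipschitz bound, the equation \eqref{eq-flow} and Lemmas \ref{lem-time} and \ref{lem-curv} hold with the same constants for every rescaling of the flow, so the Arzel\`a--Ascoli theorem applies.
\end{proof}

\subsection{Continuity of the Lagrangian Angle}

We come to the main step.

\begin{theorem}\label{thm-angle}
The angle $\theta(x,t)$ has a limit $\tb$ as $(x,t)\to(0,T)$.
\end{theorem}

\begin{proof}
Let $M$ and $m$ be the upper and lower limits of $\theta$ as $(x,t)\to(0,T)$ with $t<T$. Since $u(0,T)=0$, they are also its upper and lower limits as $(z,t)\to(0,T)$ along the flow. Choose Type I rescalings $L^j_\tau$, with angles $\theta^j$, such that $u^j\to v$ as in Corollary \ref{cor-compact}. On $U:=\{x+iv\neq0\}$, the angle $\vartheta:=\arctan v_x$ satisfies $m\leq\vartheta\leq M$.

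\emph{Claim.} The function $\vartheta$ attains both $M$ and $m$ on the compact set
\[\Gamma:=\{(x,\tau):|x+iv(x,\tau)|=1,\ -1\leq\tau\leq0\}.\]

\emph{Proof of claim.} Suppose that $\vartheta<M$ on $\Gamma$. The convergence is smooth near $\Gamma$, so there is $\delta>0$ such that, for large $j$ and all $\tau\in[-1,0)$,
\[\theta^j\leq M-\delta\quad\text{on }L^j_\tau\cap\{|z|=1\}.\]
By the definition of $M$, for large $j$ and all such $\tau$ we also have
\[\theta^j\leq M+\tfrac\delta2\quad\text{on }L^j_\tau\cap\{|z|\leq1\}.\]
Fix such a $j$, and consider
\[f:=\theta^j+\delta\Big(\tau+1+\frac{|z|^2-1}{2n}\Big),\]
which solves the heat equation on $L^j_\tau$ by \eqref{eq-heat}. The two inequalities give $f\leq M+\frac\delta2$ on the parabolic boundary of $\{|z|\leq1,\ -1\leq\tau<0\}$, and hence on all of this region. But the upper limit of $f$ as $(z,\tau)\to(0,0)$ is $M+\delta(1-\frac1{2n})>M+\frac\delta2$. This contradiction shows that $M$ is attained. The same argument for $-\theta$ shows that $m$ is attained, and proves the claim.

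The set $U$ contains all points of $I\times(-\infty,0]$ with $x\neq0$. By the claim and Theorem \ref{thm-smp}, we therefore have $\vartheta\equiv M$ on one of the two sets
\[\{x>0,\ \tau\leq-1\},\qquad\{x<0,\ \tau\leq-1\},\]
and likewise $\vartheta\equiv m$ on one of them. If it is the same set, as it must be in the disc case, then $M=m$.

Otherwise $I=\R$, and $\vartheta$ equals $M$ on one set and $m$ on the other. Then $v_\tau=0$ on both by \eqref{eq-flow}, so $v(\cdot,-2)=v(\cdot,-1)$. The area formula \eqref{eq-area} for $u^j$ reads
\[\int_{-1}^1\int_{u^j(x,-2)}^{u^j(x,-1)}\frac{dy\,dx}{a(x,y)}=\int_{-2}^{-1}\big(\theta^j(1,\tau)-\theta^j(-1,\tau)\big)\,d\tau.\]
The left-hand side tends to $0$ because $1/a$ is locally integrable, and the right-hand side tends to $\pm(M-m)$. So again $M=m$.
\end{proof}

\subsection{The Type I Blowup}

By Theorem \ref{thm-angle}, the angles of any sequence of rescalings \eqref{eq-rescale} converge to $\tb$, uniformly for bounded $(x,\tau)$. We first use this to exclude the disc case.

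\begin{theorem}\label{thm-disc}
A flow in the disc case has no finite-time singularity.
\end{theorem}

\begin{proof}
Otherwise, choose $t_j\to T$ and $z_j\in L_{t_j}$ such that $\lambda_j:=|A|(z_j,t_j)\to\infty$ and $|A|\leq2\lambda_j$ for $t\leq t_j$. On $L^j_0$ we have $|A|\leq2$ and $|\nabla A|\leq C$. We also have $|A|=1$ at the points $\lambda_jz_j$, which are bounded by \eqref{eq-curv}.

Since $u^j(0,0)=0$, the mean value theorem shows that $\arg w\to\tb$ uniformly on bounded subsets of $L^j_0\setminus\{0\}$. Hence both $\arg\gamma=\frac1n\arg w$ and $\arg\gamma'=\theta-(n-1)\arg\gamma$ tend to $\tb/n$. By \eqref{eq-tangent}, the Gauss maps of $L^j_0$ converge to the constant $P_1$, uniformly on bounded sets. Their second derivatives are bounded, so by interpolation along geodesics their first derivatives at $\lambda_jz_j$ tend to zero. This contradicts $|A|=1$.
\end{proof}

We are therefore in the neck case. Let $N_\rho$ be the models of Section \ref{sec-sl} for the angle $\tb$ of Theorem \ref{thm-angle}. The next result treats all scales at once.

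\begin{theorem}\label{thm-blowups}
If $\lambda_jd(t_j)\to\rho\in[0,\infty)$, then $L^j_\tau\to N_\rho$ as Radon measures, with multiplicity one, for every $\tau\in\mathcal T$. The convergence is smooth on compact subsets of $(\C^n\setminus\{0\})\times\mathcal T$, and on compact subsets of $\C^n\times\mathcal T$ if $\rho>0$.
\end{theorem}

\begin{proof}
Let $v$ be any subsequential limit given by Corollary \ref{cor-compact}. Since $u^j_x\to\tan\tb$ locally uniformly, $v=x\tan\tb+b(\tau)$ for some function $b$. Equation \eqref{eq-flow} on $\{x\neq0\}$ shows that $b$ is constant, and $b\geq0$ because $u(0,t)\geq0$. The distance of this line from the origin is $\lim(\lambda_jd(t_j))^n=\rho^n$, so it is the line \eqref{eq-line}. The whole sequence therefore converges to this line, and the result follows from \eqref{eq-param}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(b)]
Take $t_j=T$ in Theorem \ref{thm-blowups}. Since $d(T)=0$, the limit is $N_0=P_1\cup P_2$ for every sequence $\lambda_j\to\infty$.
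\end{proof}

\subsection{Finite-Time Singularity}\label{sec-fts}

Here $T$ is not assumed to be finite. We show that the area between the graph and a suitable wedge decreases at a definite rate.

\begin{proof}[Proof of Theorem \ref{thm-main}(c)]
Define $\theta_\pm\in[-\theta_0,\theta_0]$ by $u(x,0)/x\to\tan\theta_\pm$ as $x\to\pm\infty$. Then $\arg w(x,0)$ tends to $\theta_+$ at $+\infty$ and to $\pi+\theta_-$ at $-\infty$, so
\[n\beta=\pi+\theta_--\theta_+.\]
As $\beta>\frac\pi n$, we may choose $\theta_+<\phi_+<\phi_-<\theta_-$. Let $W(x):=x\tan\phi_\pm$ for $\pm x\geq0$, and put
\[E_t:=\{x:u(x,t)>W(x)\},\qquad S(t):=\int_{E_t}\int_{W(x)}^{u(x,t)}\frac{dy\,dx}{a(x,y)}.\]
The open set $E_t$ contains $0$, since $u(0,t)>0$. By Lemma \ref{lem-time}, $u(x,t)-u(x,0)=o(|x|)$ as $|x|\to\infty$, uniformly for bounded $t$. So $E_t$ is bounded, uniformly for bounded $t$, and $S(t)$ is finite.

For fixed $x\neq0$, the positive part of $\int_{W(x)}^{u(x,t)}dy/a$ is locally Lipschitz in $t$. By \eqref{eq-flow} its derivative is $\theta_x\mathbf 1_{\{u>W\}}$ for almost every $t$. Fubini's theorem gives
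\[S(t_1)-S(0)=\int_0^{t_1}\int_{E_t}\theta_x\,dx\,dt,\qquad t_1<T.\]
Let $(x_1,x_2)$ be a component of $E_t$. Its endpoints are non-zero, with $u_x\geq W'$ at $x_1$ and $u_x\leq W'$ at $x_2$. Hence
\[\int_{x_1}^{x_2}\theta_x\,dx\leq\arctan W'(x_2)-\arctan W'(x_1).\]
The right-hand side is $\phi_+-\phi_-$ for the component containing $0$, and zero for all the others. Therefore $0\leq S(t_1)\leq S(0)-(\phi_--\phi_+)t_1$, and so
\[T\leq\frac{S(0)}{\phi_--\phi_+}<\infty.\qedhere\]
\end{proof}

This completes the proof of Theorem \ref{thm-main}.

\subsection{The Type II and Intermediate Blowups}

It remains to compare the curvature with $d(t)$. At a point $z\in L_t$ nearest to the origin, the position vector is normal to $L_t$. The orbit of $z$ contains a circle through $z$ with curvature vector $-z/|z|^2$, so $|A|\geq1/d(t)$ there. Together with \eqref{eq-curv}, this gives
\begin{equation}\label{eq-scale}
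1\leq d(t)\sup_{L_t}|A|\leq C\qquad\text{for $t$ close to $T$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-typeii}]
Let $\lambda_j=|A|(z_j,t_j)=\max_{L_{t_j}}|A|$. By \eqref{eq-scale} and \eqref{eq-curv}, we may pass to a subsequence along which $\lambda_jd(t_j)\to\rho\in[1,C]$ and $\lambda_jz_j\to z_\infty$. By Theorem \ref{thm-blowups}, the blowup is the static flow $N_\rho-z_\infty$. Its curvature has maximum $1$, so $\rho=\max_{N_1}|A|$, which is independent of the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inter}]
By \eqref{eq-scale} we have $\lambda_jd(t_j)\to0$, so Theorem \ref{thm-blowups} applies with $\rho=0$ and $\mathcal T=\R$.
\end{proof}

Finally, the choice $\lambda_j=1/d(t_j)$ shows that $d(t)^{-1}L_t\to N_1$ smoothly as $t\to T$. This recovers, in the present setting, the convergence under continuous rescaling proved in \cite{LO,LW}.

\end{document}
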